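\documentclass[10pt,a4paper,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Strong field lensing to all orders by a topologically charged
Eddington-inspired Born-Infeld wormhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relativistic images of the topologically charged wormhole of Eddington-inspired Born-Infeld gravity have been described by the leading term of a strong field expansion. We obtain the whole expansion and determine where it converges. Let $\alpha$ be the deficit parameter and $\varphi$ the angle swept by a ray with a turning point. If $\alpha\varphi\ge\pi$, the series converges to the exact image for any distances of source and observer. With alternating signs, the same series gives the image of a source behind the throat. The threshold is sharp: for $\alpha\varphi<\pi$ the series diverges at all large distances, although it remains summable to the image. For infinite distances the series for reflected light has positive terms and converges at every impact parameter outside the throat, so the usual formulas for separations and fluxes are strict lower bounds. Convergence, positivity and explicit error bounds hold for a whole family of power-law wormholes. For a grand unification charge, the first neglected term is about seventy times the effect of the charge itself.
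\end{abstract}

\maketitle

\section{Introduction}

Traversable wormholes in General Relativity require matter that violates the energy conditions \cite{MT}. Modified theories can avoid this requirement, and Eddington-inspired Born-Infeld (EiBI) gravity \cite{BF} offers a particularly simple example. Coupled to the field outside a global monopole \cite{BV}, it admits a solution \cite{LR,NOPPS} which, for one sign of the coupling, is an Ellis-Bronnikov wormhole \cite{EB} with a solid angle deficit. The deficit measures the topological charge, and it is expected to be very small.

Gravitational lensing is a natural probe of this charge. Rays that wind around the throat form a sequence of relativistic images, which are usually calculated by keeping the logarithmic and constant terms of the deflection angle \cite{Bozza}. Tsukamoto applied this method to the uncharged wormhole \cite{Tsukamoto}. Soares, Vit\'oria and Pereira \cite{SVP} extended it to the charged one, and obtained the image positions, magnifications and observables at leading order. Leading order results also exist for finite source distances \cite{BS}, for light that crosses a throat \cite{Shaikh}, and for an added cosmic string or curvature corrections \cite{string,Kanai}.

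Beyond leading order, more is known about the deflection angle than about the images. The angle has been expanded near the photon sphere of the Schwarzschild metric \cite{IP,SS}, recently with a uniform truncation bound \cite{PO}. Jia and Huang \cite{JH} expanded it to all orders for general static spherical metrics at finite distances, but solved the lens equation at leading order. Exact lens equations for the Ellis-Bronnikov wormhole \cite{Perlick,Muller} give the images implicitly, and the elliptic integral that appears in them can be inverted numerically \cite{Boyd}. Takizawa and Asada \cite{TA} asked whether the images themselves admit a convergent series in the strong field limit. They proposed an expansion in the ratio of lens mass to lens distance, starting from the leading logarithmic deflection, so the terms omitted from that deflection are not recovered.

In this paper we answer that question for the exact lens equation of the EiBI wormhole. Convergence for images of sufficiently high order follows from the implicit function theorem. Our result is the range of convergence, which reaches all the way to the weak field, together with the sign and size of the truncation error. The tools are classical: Lagrange inversion and the integral representation of functions that preserve the upper half-plane. The sign pattern we use for the reciprocal of a power series goes back to Kaluza \cite{Kaluza}. The new ingredients are the identity (\ref{gk}) and a bound showing that finite distances do not spoil the convergence. We have not found Theorems~\ref{main} and \ref{sharp} in the literature.

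Section \ref{s2} sets up the exact lens equation. Section \ref{s3} solves it to all orders and proves the two theorems. Section \ref{s4} gives the observables and Section \ref{s5} our conclusions. The properties of one auxiliary function are proved in the Appendix.

\section{The wormhole metric and the exact lens equation}\label{s2}

We consider two copies of the region $r\ge a$, joined at the throat $r=a$, with line element
\begin{equation}\label{metric}
ds^2=-dT^2+\frac{dr^2}{\alpha^2[1-(a/r)^p]}+r^2d\Omega^2 ,\qquad 0<\alpha\le1,\quad p\ge1 .
\end{equation}
The EiBI wormhole is the case $p=2$, with $\alpha^2=1-8\pi G\eta^2$ and $\eta$ the symmetry breaking scale \cite{SVP}. Other real values of $p$ give Morris-Thorne wormholes with a power-law profile, whose deflection is in general not an elliptic integral.

For an equatorial light ray with impact parameter $\beta$, define
\begin{equation}
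x=\frac ar,\qquad w=\Big(\frac a\beta\Big)^p,\qquad y=1-w .
\end{equation}
The null condition reads
\begin{equation}\label{orbit}
\alpha\,|d\phi|=\frac{|dx|}{\sqrt{(1-x^p)(w^{2/p}-x^2)}} .
\end{equation}
A ray with $y>0$ turns at $r=\beta$, and we call it \emph{reflected}. A ray with $y<0$ crosses the throat, and we call it \emph{transmitted}. The strong field limit is $y\to0$.

Place a static observer and a static source at radii $r_O,r_S\in(a,\infty]$. They lie on the same side for a reflected ray, whose turning point is between them, and on opposite sides for a transmitted ray. For $j=O,S$ put $x_j=a/r_j$. The ray meets the radial direction there at the angle $\theta_j$ given by $\sin\theta_j=\beta/r_j$, so $\theta_O$ is the position of the image. We also put $r_{\min}=\min(r_O,r_S)$ and $y_0=1-(a/r_{\min})^p$.

If source and observer are separated by the angle $\gamma\in[0,\pi]$, an image is formed when the swept angle $\varphi$ equals $\gamma+2\pi n$ or $2\pi(n+1)-\gamma$, with $n\ge0$. We label the image by
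\begin{equation}
L=\alpha\varphi .
\end{equation}
In perfect alignment, $L=(2n+1)\pi\alpha$. Integration of (\ref{orbit}) gives the exact lens equation $\Lambda=L$, where
\begin{align}
\Lambda&=\sum_j\int_{\theta_j}^{\pi/2}\frac{d\vartheta}{\sqrt{1-w\sin^p\vartheta}}
=\Phi(w)-F(w), &&0<y<y_0, \label{refl}\\
\Lambda&=\sum_j\int_{x_j}^{1}\frac{dx}{\sqrt{(1-x^p)(w^{2/p}-x^2)}}
=\re\Phi(w\pm i0)-F(w), &&y<0, \label{trans}
\end{align}
and
\begin{equation}\label{PhiF}
\Phi(w)=2\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{1-w\sin^p\vartheta}},\qquad
F(w)=\sum_j\int_0^{x_j}\frac{dx}{\sqrt{(1-x^p)(w^{2/p}-x^2)}} .
\end{equation}
Here we substituted $x=w^{1/p}\sin\vartheta$. In (\ref{trans}), taking the real part selects the range $w\sin^p\vartheta<1$. For $p=2$ we have $\Phi=2K(w)$, with $K$ the complete elliptic integral as a function of the parameter, in agreement with \cite{SVP}. The term $F$ contains all dependence on the distances, and vanishes when both are infinite.

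In both cases $\Lambda$ decreases strictly with $|y|$, starting from $+\infty$. For transmitted rays it tends to zero, so there is one image for each $L>0$. For reflected rays it tends to a value $L_0$ as $y\to y_0$, so there is one image for each $L>L_0$. If both distances are infinite, $L_0=\Phi(0)=\pi$. Otherwise one of the integrals in (\ref{refl}) vanishes at $y_0$, and $L_0\le\pi/(2\sqrt{y_0})$. In particular $L_0<\pi$ when $0<(a/r_{\min})^p<3/4$.

\section{Wormhole lensing in the strong field limit to all orders}\label{s3}

\subsection{The coefficient of the logarithm}

Insert $(1-z)^{-1/2}=\pi^{-1}\int_1^\infty(u-1)^{-1/2}(u-z)^{-1}du$ into $\Phi$, with $z=w\sin^p\vartheta$ and $u=v\sin^p\vartheta$. For $w<1$ the integrand is positive, so the integrals can be exchanged:
\begin{equation}\label{cauchy}
\Phi(w)=\int_1^\infty\frac{A(v)\,dv}{v-w},\qquad
A(v)=\frac2\pi\int_{v\sin^p\vartheta>1}\frac{d\vartheta}{\sqrt{v\sin^p\vartheta-1}} ,
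\end{equation}
where $0<\vartheta<\pi/2$. The Appendix shows that $A$ continues analytically, without zeros, to the plane cut along $(-\infty,0]$, and that
\begin{gather}
-\arg w\le\arg A(w)\le0\qquad(0\le\arg w<\pi), \label{argA}\\
h(w):=\frac1{A(w)}=\int_{(0,\infty)}\frac{w}{w+\tau}\,\sigma(d\tau), \label{bern}\\
A(w)\le\bar a\,[1+2\ln(1/w)]\qquad(0<w\le1). \label{logA}
\end{gather}
Here $\sigma$ is a nonzero positive measure with $\int(1+\tau)^{-1}\sigma(d\tau)<\infty$, and $\bar a=A(1)=\sqrt{2/p}$. By (\ref{bern}), $A$ is positive and decreasing for $w>0$. For the EiBI wormhole, $A(w)=\frac2\pi K(1-w)$ and $\bar a=1$.

The function $A$ is the full coefficient of $-\ln y$ in $\Phi$. This suggests dividing the lens equation by $A$, so we define
\begin{equation}\label{gdef}
g(y)=\ln y+\frac{\Phi(1-y)-L}{A(1-y)} .
\end{equation}
Its Taylor coefficients can be found exactly. Since $A(v)h(w)=1-A(v)[h(v)-h(w)]$, Eqs.~(\ref{cauchy}) and (\ref{bern}) give, for $0<w<1$,
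\begin{equation}
h(w)\Phi(w)=\int_1^\infty\left[\frac1{v-w}-A(v)\int\frac{\tau\,\sigma(d\tau)}{(v+\tau)(w+\tau)}\right]dv .
\end{equation}
Subtract the same identity at another point $w'\in(0,1)$. The two parts then converge separately and absolutely, because $\int_1^\infty A(v)(v+\tau)^{-1}dv=\Phi(-\tau)$ and
\begin{equation}\label{less}
0<\Phi(-\tau)<\pi\qquad(\tau>0)
\end{equation}
by (\ref{PhiF}). We obtain
\begin{equation}
h(w)\Phi(w)-h(w')\Phi(w')=\ln\frac{1-w'}{1-w}
-\int\tau\,\Phi(-\tau)\left[\frac1{w+\tau}-\frac1{w'+\tau}\right]\sigma(d\tau).
\end{equation}
Hence there is a constant $C>0$, depending only on $p$, such that
\begin{equation}
\ln y+h(w)\Phi(w)=\ln C-y\int\frac{\tau\,\Phi(-\tau)\,\sigma(d\tau)}{(1+\tau)(1+\tau-y)} .
\end{equation}
Equation (\ref{bern}) also gives
\begin{equation}
-Lh(w)=-\frac L{\bar a}+y\int\frac{\tau L\,\sigma(d\tau)}{(1+\tau)(1+\tau-y)} .
\end{equation}
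Adding the last two equations shows that $g$ is analytic outside $[1,\infty)$ and that, for $|y|<1$,
\begin{equation}\label{gk}
\boxed{\;g(y)=\ln C-\frac L{\bar a}+\sum_{k\ge1}g_ky^k,\qquad
g_k=\int\frac{\tau\,[L-\Phi(-\tau)]}{(1+\tau)^{k+1}}\,\sigma(d\tau).\;}
\end{equation}
By (\ref{less}), \emph{every $g_k$ is positive when $L\ge\pi$}.

Now let
\begin{equation}\label{fdef}
f(y)=\exp\left[g(y)-\frac{F(1-y)}{A(1-y)}\right].
\end{equation}
This function is analytic and positive along $(-\infty,y_0)$. Continuing (\ref{gdef}) to negative $y$ and taking the real part, we find for both kinds of ray that $f(y)/|y|=\exp[(\Lambda-L)/A]$. The exact lens equation is therefore
\begin{equation}\label{lens}
y=t\,f(y),\qquad t=+1\ \text{(reflected)},\qquad t=-1\ \text{(transmitted)}.
\end{equation}
For small $t$, Lagrange's formula gives the solution $Y(t)=\sum_{n\ge1}Y_nt^n$ and, for any $G$ analytic at the origin, $G(Y(t))=G(0)+\sum_{n\ge1}G_nt^n$. The coefficients are
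\begin{equation}\label{coef}
Y_n=\frac1n\,[y^{n-1}]f(y)^n,\qquad G_n=\frac1n\,[y^{n-1}]\,G'(y)f(y)^n ,
\end{equation}
where $[y^k]$ extracts a Taylor coefficient. Each of them is $e^{-nL/\bar a}$ times a polynomial in $L$ of degree at most $n-1$. The series at $t=\pm1$ is what results from solving the lens equation order by order in $e^{-L/\bar a}$, and its first term is the usual strong field limit. We call it the \emph{strong field series}.

\subsection{Convergence at arbitrary distances}

\begin{theorem}\label{main}
Let $p\ge1$ and $r_O,r_S\in(a,\infty]$. Suppose that $L\ge\pi$ and $L>L_0$.

(a) The series $\sum_{n\ge1}(\pm1)^nY_n$ converges absolutely. Its sum is the exact value of $y$ for the reflected ($+$) or transmitted ($-$) image.

(b) If $L>\pi$, choose any $\rho\in(0,1)$ with $\Phi(1-\rho)<L$, and put
\begin{equation}\label{kappa}
\kappa=\exp\left[-\frac{L-\max\{\Phi(1-\rho),L_0\}}{A(1-\rho)}\right]<1 .
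\end{equation}
For every $G$ analytic in the unit disc, the exact image satisfies
\begin{equation}\label{err}
\Big|G(y)-G(0)-\sum_{n=1}^N(\pm1)^nG_n\Big|\le
\frac{4\rho}{3}\,\frac{\kappa^{N+1}}{(N+1)(1-\kappa)}\,\max_{|y|\le\rho}|G'| .
\end{equation}
The series can be differentiated and integrated term by term in $L$.

(c) If both distances are infinite, the reflected series for $y$, for $\beta$ and for $-d\beta^2/dL$ have only positive terms. They converge on the whole range $a<\beta<\infty$.
\end{theorem}

The condition $L>L_0$ says only that the reflected ray exists.

\emph{Proof.} Let $D_\rho$ be the disc $|y|<\rho<1$ with the segment $[y_0,\rho)$ removed, if that segment is nonempty. We estimate $f(y)/y$ on its boundary.

For $|y|<1$ we have $|\arg w|<\pi/2$, and so $|\arg w^{2/p}|<\pi$. Thus $F$ and $f$ are analytic in $D_\rho$. They are continuous up to each edge of the slit, because the inverse square root in $F$ is integrable. If $\im w>0$, then $w^{2/p}-x^2$ lies in the upper half-plane, so $F$ lies in the closed fourth quadrant. By (\ref{argA}), so does $A$. Two numbers in one quadrant have a ratio with nonnegative real part. Using complex conjugation for $\im w<0$, we get
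\begin{equation}\label{damp}
\re(F/A)\ge0,\qquad\text{hence}\qquad |f(y)|\le e^{\re g(y)} .
\end{equation}
On the circle $y=\rho e^{i\psi}$, positivity of the $g_k$ gives $\re g(y)\le g(\rho)-g_1\rho(1-\cos\psi)$. Therefore
\begin{equation}\label{circle}
\left|\frac{f(y)}y\right|\le\exp\left[\frac{\Phi(1-\rho)-L}{A(1-\rho)}-g_1\rho(1-\cos\psi)\right].
\end{equation}
On the slit, $\Phi$ and $A$ are real. The quantity $\Phi-\re F$ is the sum of integrals in (\ref{refl}), with $\theta_j$ replaced by $\pi/2$ wherever $\beta\ge r_j$. This sum does not increase with $y$, and it equals $L_0$ at $y_0$. On both edges, therefore,
\begin{equation}\label{slit}
\left|\frac{f(y)}y\right|\le\exp\left[-\frac{L-L_0}{A(1-y)}\right].
\end{equation}

Suppose $L>\pi$. An admissible $\rho$ exists because $\Phi(0)=\pi$. Since $A(1-y)\le A(1-\rho)$ on the slit, (\ref{circle}) and (\ref{slit}) give $|f/y|\le\kappa$ on all of $\partial D_\rho$. Lagrange's theorem \cite[\S7.32]{WW} states that, when $|tf|<|y|$ on a contour around the origin inside which $f$ is analytic, $y=tf(y)$ has exactly one root inside, and the series (\ref{coef}) converge to the values of $y$ and $G$ at that root. We apply it with $t=\pm1$, on a contour just inside $\partial D_\rho$. The root is real by uniqueness and conjugation symmetry. It has the sign of $t$ because $f>0$. Hence it is the required image. Moreover,
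\begin{equation}\label{contour}
G_n=\frac1{2\pi in}\oint_{\partial D_\rho}G'(y)\left(\frac{f(y)}y\right)^ndy ,
\end{equation}
and the contour has length at most $2\pi\rho+2\rho$. Since $1+1/\pi<4/3$, we have $|G_n|\le\frac{4\rho}{3n}\kappa^n\max|G'|$, and (\ref{err}) follows by summation. A complex change $\delta L$ multiplies $f$ by $e^{-\delta L/A}$. For small $\delta L$, the maximum of $|f/y|$ on the contour stays below one. Thus the convergence is locally uniform in complex $L$, which justifies the term by term operations. This proves (b), and (a) for $L>\pi$.

Suppose $L=\pi$. Then $L_0<\pi$, so $y_0<1$. Use (\ref{circle}) and (\ref{slit}) in (\ref{contour}) with $G=y$, and let $\rho\to1$:
\begin{equation}
|Y_n|\le\frac1{2\pi n}\int_{-\pi}^{\pi}e^{-ng_1(1-\cos\psi)}d\psi
+\frac1{\pi n}\int_{y_0}^1e^{-n(\pi-L_0)/A(1-y)}dy .
\end{equation}
The first term is $O(n^{-3/2})$. Since $\sum_n e^{-nu}/n\le1/u$ for $u>0$, the second terms sum to at most $[\pi(\pi-L_0)]^{-1}\int_0^1A(w)\,dw$, which is finite by (\ref{logA}). So $\sum|Y_n|<\infty$. For real $t$ with $0<|t|<1$, Lagrange's theorem applies with $\rho$ close to one. It shows that $Y(t)$ is a root of $y=tf(y)$ in $(-1,y_0)$ with the sign of $t$. The functions $Y$ and $f$ are continuous on $[-1,1]$ and $[-1,y_0]$ respectively, and letting $t\to\pm1$ completes (a).

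For (c) we have $F=0$, so $f=e^g$ has positive Taylor coefficients. The same holds for $\beta/a=(1-y)^{-1/p}$, and (\ref{coef}) gives the first two claims. Since $\partial f/\partial L=-f/A$,
\begin{equation}
-\frac{d\beta^2}{dL}=\frac{2a^2}p\sum_{n\ge1}[y^{n-1}]\left\{(1-y)^{-2/p}\,\frac{h(w)}w\,f(y)^n\right\}.
\end{equation}
The factor $h(w)/w=\int(1+\tau-y)^{-1}\sigma(d\tau)$ also has positive coefficients. Finally, $L>\pi$ corresponds exactly to $a<\beta<\infty$. $\square$

\subsection{The threshold is sharp}

Below $L=\pi$ the series behaves differently, even though the images still exist at finite distances.

\begin{theorem}\label{sharp}
Let $p=2$.

(a) For each $L\in(0,\pi)$ there is an $r_*$ such that $\sum(\pm1)^nY_n$ diverges whenever $r_O,r_S\in(r_*,\infty]$.

(b) Every reflected or transmitted image, at any distances and for any $L$, is nevertheless given by
\begin{equation}\label{lind}
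y=\lim_{\epsilon\to0^+}\sum_{n\ge1}(\pm1)^n\,n^{-\epsilon n}\,Y_n .
\end{equation}
\end{theorem}

\emph{Proof.} (a) We first take both distances infinite. Let $q=e^{-\omega}$ be the nome, with $\omega=\pi K(1-w)/K(w)$. The standard formulas \cite[Ch.~21]{WW} express $w=16q+O(q^2)$ and $2K(w)=\pi\Theta(q)^2$, where $\Theta(q)=\sum_{n\in\mathbb Z}q^{n^2}$, as analytic functions without zeros in $\re\omega>0$. Then $A=\omega\Theta^2/\pi$. Writing $y/f(y)=e^{-\zeta}$, we find
\begin{equation}
\zeta=\frac{\Phi-L}A=\frac{\pi\chi(q)}\omega,\qquad
\chi(q)=\pi-\frac L{\Theta(q)^2}=\chi_0+\chi_1q+O(q^2),
\end{equation}
with $\chi_0=\pi-L>0$ and $\chi_1=4L>0$. On the positive $\omega$ axis $\zeta>0$, and $y\to0$ as $\omega\to0$. Consider the region
\begin{equation}
\mathcal U=\{\,\re\omega>R_0,\ \ |\omega|e^{-\re\omega}<2\chi_0/\chi_1\,\}.
\end{equation}
If $R_0$ is large, then $|\chi-\chi_0|\le2\chi_1|q|$ in $\mathcal U$. It follows that $\re(\bar\omega\chi)\ge\chi_0(\re\omega-4)>0$, so $\re\zeta>0$ there. We may also assume $dy/d\omega\ne0$ in $\mathcal U$. Every point of $\mathcal U$ is joined to the real axis by a vertical segment within $\mathcal U$.

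The critical points of $\zeta$ are the zeros of $\chi+\omega q\chi'(q)$. The equation $\omega e^{-\omega}=-\chi_0/\chi_1$ has a sequence of roots $\omega_k$ with $|\omega_k|\to\infty$ (the branches of the Lambert function), and their real parts $\ln(\chi_1|\omega_k|/\chi_0)$ tend to infinity. At $\omega=\omega_k+u$ we have, uniformly for $|u|\le1$,
\begin{equation}
\chi+\omega q\chi'(q)\longrightarrow\chi_0(1-e^{-u}) .
\end{equation}
By Hurwitz's theorem, $\zeta$ has a critical point $\omega_*\in\mathcal U$ near $\omega_k$ for large $k$.

Suppose that $Y(t)$ were analytic in $|t|<1$. The identity $Y(e^{-\zeta(\omega)})=y(\omega)$ holds for small positive $\omega$. Since $\re\zeta>0$ on the way, it continues along the real axis and then vertically to $\omega_*$. Differentiating there gives $0=dy/d\omega$, a contradiction. So the radius of convergence is less than one.

At finite distances, $\zeta$ is replaced by $\zeta-F/A$, where
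\begin{equation}
F=w^{-1/2}\sum_j\int_0^{x_j}\frac{dx}{\sqrt{(1-x^2)(1-x^2/w)}} .
\end{equation}
On the path just used and near $\omega_*$, $|w|$ is bounded away from zero. Hence, for large $r_O$ and $r_S$, $F$ is analytic in $\omega$ there and uniformly small. On the real part of the path, $F<\pi-L$ keeps $\zeta-F/A$ positive. On the remaining compact part, its real part stays positive by continuity. The critical point persists by Hurwitz's theorem, and the same contradiction follows.

(b) Put $t(y)=y/f(y)$, so that $\ln|t|=(L-\Lambda)/A$. With primes denoting derivatives with respect to $w$,
\begin{equation}\label{mono}
A\,\frac{d\ln|t|}{dw}=-\Lambda'+(\Lambda-L)\frac{A'}A .
\end{equation}
Between $y=0$ and the image, $\Lambda\ge L$. For a reflected ray $\Lambda'>0$ and $A'<0$, so (\ref{mono}) is negative. For a transmitted ray, (\ref{trans}) gives $-\Lambda'\ge\Lambda/(2w)$, and (\ref{A2}) gives $A'/A\ge-1/(2w)$. So (\ref{mono}) is at least $L/(2w)>0$.

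In either case $t(y)$ has nonzero derivative between the origin and the image. Thus $Y$ continues analytically along the segment from $0$ to $\pm1$, and ends at the image. Lindel\"of's theorem \cite[Theorem 32]{Hardy} states that $\sum n^{-\epsilon n}Y_nt^n$ tends, as $\epsilon\to0^+$, to the continuation of $Y$ along any segment from the origin that is free of singularities. This gives (\ref{lind}). $\square$

The aligned relativistic rings, $L=(2n+1)\pi\alpha$ with $n\ge1$, all lie in the convergent range when $\alpha\ge1/3$. The principal Einstein ring, $L=\pi\alpha$, separates the charged wormhole from the uncharged one. At large finite distances its strong field series converges if $\alpha=1$, and diverges if $\alpha<1$.

\section{Observational aspects}\label{s4}

\subsection{Positions, fluxes and time delays}

We now take $p=2$. The standard expansions of the elliptic integral and the nome give
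\begin{equation}
\frac1A=1-\frac y4-\frac{5y^2}{64}-\cdots,\qquad
\frac\Phi A=\ln\frac{16}y-\frac y2-\frac{13y^2}{64}-\cdots,
\end{equation}
and therefore
\begin{equation}\label{gexp}
g=\ln16-L+\frac{L-2}4\,y+\frac{5L-13}{64}\,y^2+\cdots .
\end{equation}
From (\ref{PhiF}), $F/A=\sum_j\operatorname{artanh}x_j+\delta\,y/4+O(y^2)$, with $\delta=\sum_jx_j/(1-x_j^2)$. Taking $G=(1-y)^{-1/2}$ in (\ref{coef}), we find the image position
\begin{equation}\label{finite}
\sin\theta_O=\frac a{r_O}\left[1\pm\frac\xi2+\frac{L+1-\delta}8\,\xi^2+\cdots\right],\qquad
\xi=16e^{-L}\prod_j\sqrt{\frac{r_j-a}{r_j+a}} .
\end{equation}
The upper sign refers to reflected light and the lower sign to transmitted light.

Fluxes and delays follow from $\beta(L)$. An isotropic source of luminosity $\mathcal P$ emits the power $\frac12\mathcal P\sin\theta_S\,|d\theta_S|$ into a thin cone. At the observer, this power crosses the perpendicular area $2\pi r_O^2|\sin\varphi|\cos\theta_O\,|d\varphi|$. There is no redshift, so the flux is
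\begin{equation}
\mathcal F=\frac{\mathcal P}{4\pi}\,
\frac{\alpha\,|d\beta^2/dL|}{2r_O^2r_S^2\cos\theta_O\cos\theta_S\,|\sin\varphi|} .
\end{equation}
The travel time obeys $dT=\beta\,d\varphi$ at fixed radii, by the first variation of arc length. Theorem~\ref{main}(b) therefore supplies convergent series for both. For infinite distances, (\ref{gexp}) gives
\begin{align}
\frac\beta a&=1\pm8e^{-L}+32(L+1)e^{-2L}\pm32(6L^2+5L+3)e^{-3L}+\cdots, \label{beta}\\
\left|\frac{d\beta^2}{dL}\right|&=16a^2e^{-L}\left[1\pm4(2L+3)e^{-L}+4(18L^2+27L+20)e^{-2L}+\cdots\right], \label{flux}\\
T_2-T_1&=\frac a\alpha\Big[L\mp8e^{-L}-8(2L+3)e^{-2L}+\cdots\Big]_{L_1}^{L_2}.
\end{align}
With the upper sign, the leading terms of (\ref{beta}) and (\ref{flux}) reproduce those of \cite{SVP}, and every truncation of these two series is a strict lower bound. The magnification in \cite{SVP} carries a factor $1+8e^{-L}$. Equation (\ref{flux}) shows that the complete factor at that order is $1+(8L+12)e^{-L}$.

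\subsection{Measuring the topological charge}

Bozza's observables \cite{Bozza} are the separation $s=\theta_1-\theta_\infty$ between the first relativistic image and the limit of the sequence, and the ratio $R$ of the flux of that image to the flux of all later ones. For distant, nearly aligned source and observer, and $\alpha>1/3$, Eqs.~(\ref{beta}) and (\ref{flux}) give
\begin{align}
\frac s{\theta_\infty}&=8e^{-3\pi\alpha}+32(3\pi\alpha+1)e^{-6\pi\alpha}
+32(54\pi^2\alpha^2+15\pi\alpha+3)e^{-9\pi\alpha}+\cdots, \label{sep}\\
R&=(e^{2\pi\alpha}-1)\left[1+12(2\pi\alpha+1)e^{-3\pi\alpha}+\cdots\right].
\end{align}

To bound the remainder in (\ref{sep}), take $\rho=1/2$ in Theorem~\ref{main}. Then $\Phi/A=\pi$, $A=\frac2\pi K(1/2)\simeq1.1803$ and $\max|G'|=\sqrt2$. If $r_{\min}\ge\sqrt2\,a$, we also have $L_0\le\Phi(1/2)$. For $L>2K(1/2)$, the error in $\beta/a$ after $N$ terms is then less than
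\begin{equation}\label{simple}
\frac{\kappa^{N+1}}{(N+1)(1-\kappa)},\qquad\kappa=\exp\left[\pi-\frac{\pi L}{2K(1/2)}\right],
\end{equation}
whatever the distances. At $L=3\pi$, $\kappa<7.9\times10^{-3}$. Table~\ref{tab} compares the terms of (\ref{sep}) with the effect of the grand unification value $\alpha^2=1-10^{-5}$ adopted in \cite{SVP}.

\begin{table}[h]
\caption{Contributions to $s/\theta_\infty$, from Eqs.~(\ref{sep}) and (\ref{simple}). The first four rows are for $\alpha=1$.}\label{tab}
\begin{tabular}{|l|l|}
\hline
First term & $6.456\times10^{-4}$\\ \hline
Second term & $2.17\times10^{-6}$\\ \hline
Third term & $9.8\times10^{-9}$\\ \hline
Sum of all later terms & between $0$ and $10^{-9}$\\ \hline
Change caused by $\alpha^2=1-10^{-5}$ & $3.0\times10^{-8}$\\ \hline
\end{tabular}
\end{table}

The second term is about seventy times the signal, and it has the same sign. If the leading order formula were used to infer $\alpha$ for an uncharged wormhole, it would return the spurious value $1-\alpha\simeq3.6\times10^{-4}$, whereas the value sought is $5\times10^{-6}$. Three terms bring the error below four percent of the signal. By (\ref{finite}), the distances must also be included unless $a/r_{\min}\ll3\pi(1-\alpha)$. These are requirements on the theory; the angles involved are far below present resolution.

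The principal ring is much more sensitive to the charge. The integrand in (\ref{refl}) exceeds one, so $L=\pi\alpha$ implies
\begin{equation}
\theta_O+\theta_S>\pi(1-\alpha).
\end{equation}
For equal distances and the same charge, its radius therefore exceeds $1.6$ arcsec, whatever the throat radius. The smaller radii tabulated in \cite{SVP} come from the sign of the quadratic term in the cubic equation used there, which should be negative.

\section{Conclusions and perspectives}\label{s5}

The strong field limit of the EiBI wormhole is the first term of a series that solves the exact lens equation. For every reflected ray with $\alpha\varphi\ge\pi$, the series converges at arbitrary distances, and with alternating signs it gives the corresponding image seen through the throat. For $\alpha\varphi>\pi$ it has explicit geometric error bounds. At infinite distances the reflected series has positive terms and covers every impact parameter outside the throat. These statements hold for all the wormholes (\ref{metric}). For the EiBI wormhole, the threshold $\pi$ cannot be lowered, and Lindel\"of summation recovers the reflected and transmitted images below it.

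We have worked in geometric optics and have not treated the monopole branch of the EiBI solution, which has no photon sphere. We have also not determined whether the threshold is sharp for $p\ne2$. The positivity in (\ref{gk}) uses only the representations (\ref{cauchy}) and (\ref{bern}), so these provide a concrete test that can be applied to other wormhole profiles.

\appendix
\section{Properties of the function $A(w)$}

In (\ref{cauchy}), set $v\sin^p\vartheta=v^\lambda$ with $0<\lambda<1$, and write $\mu=2(1-\lambda)/p$. Then $|d\vartheta|=\ln v\,d\lambda/(p\sqrt{v^\mu-1})$. In terms of $E(u)=(e^u-1)/u=\int_0^1e^{\nu u}d\nu$, we obtain
\begin{equation}\label{Aint}
A(w)=\frac{\bar a}\pi\int_0^1\frac{d\lambda}{\sqrt{\lambda(1-\lambda)}\,\sqrt{E(\lambda\ln w)\,E(\mu\ln w)}},
\qquad\bar a=\sqrt{2/p}.
\end{equation}
Since $p\ge1$, we have $\mu\le2$ and $\lambda+\mu\le2-\lambda$.

For $0\le\im u<\pi$, $E(u)$ is an average of nonzero numbers in the sector $0\le\arg\le\im u$. It is therefore nonzero and lies in that sector. The identity $E(u)=E(u/2)(1+e^{u/2})/2$ extends this conclusion, with the continuous argument, to $0\le\im u<2\pi$.

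Consequently (\ref{Aint}) is analytic for $|\arg w|<\pi$. For $0\le\arg w<\pi$, the argument of the integrand lies between $-\frac12(\lambda+\mu)\arg w\ge-\arg w$ and $0$. This sector has opening less than $\pi$, so the integral is nonzero and lies in it. This proves (\ref{argA}).

It follows that $h=1/A$ is positive on $(0,\infty)$, analytic off $(-\infty,0]$, and has nonnegative imaginary part in the upper half-plane. By the representation theorem for complete Bernstein functions \cite[Theorem 6.2]{SSV}, any such function has the form
\begin{equation}
h(w)=c_0+c_1w+\int_{(0,\infty)}\frac w{w+\tau}\,\sigma(d\tau),
\end{equation}
with $c_0,c_1\ge0$, $\sigma\ge0$ and $\int(1+\tau)^{-1}\sigma(d\tau)<\infty$. As $w\to0^+$, both factors $E$ in (\ref{Aint}) decrease to zero, so $A\to\infty$ and $c_0=0$. As $w\to\infty$, the bounds $E(u)\le e^u$ for $u\ge0$ and $\lambda+\mu<2$ give $wA\to\infty$, so $c_1=0$. This proves (\ref{bern}), and $\sigma\ne0$ because $h\ne0$. The inequality $E(-u)\ge1/(1+u)$ for $u\ge0$ gives (\ref{logA}).

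Finally, for $p=2$, the substitution $v\sin^2\vartheta=\cos^2\psi+v\sin^2\psi$ in (\ref{cauchy}) gives
\begin{equation}\label{A2}
A(w)=\frac2\pi\int_0^{\pi/2}\frac{d\psi}{\sqrt{\cos^2\psi+w\sin^2\psi}}=\frac2\pi K(1-w). \qquad\square
\end{equation}

\begin{thebibliography}{99}
\bibitem{MT} M. S. Morris and K. S. Thorne, Am. J. Phys. {\bf 56}, 395 (1988).
\bibitem{BF} M. Ba\~nados and P. G. Ferreira, Phys. Rev. Lett. {\bf 105}, 011101 (2010).
\bibitem{BV} M. Barriola and A. Vilenkin, Phys. Rev. Lett. {\bf 63}, 341 (1989).
\bibitem{LR} R. D. Lambaga and H. S. Ramadhan, arXiv:1803.03001.
\bibitem{NOPPS} J. R. Nascimento, G. J. Olmo, P. J. Porf\'irio, A. Yu. Petrov and A. R. Soares, Phys. Rev. D {\bf 101}, 064043 (2020).
\bibitem{EB} H. G. Ellis, J. Math. Phys. {\bf 14}, 104 (1973); K. A. Bronnikov, Acta Phys. Pol. B {\bf 4}, 251 (1973).
\bibitem{Bozza} V. Bozza, Phys. Rev. D {\bf 66}, 103001 (2002).
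\bibitem{Tsukamoto} N. Tsukamoto, Phys. Rev. D {\bf 94}, 124001 (2016).
\bibitem{SVP} A. R. Soares, R. L. L. Vit\'oria and C. F. S. Pereira, \emph{Gravitational lensing in a topologically charged Eddington-inspired Born-Infeld spacetime}, arXiv:2305.11105.
\bibitem{BS} V. Bozza and G. Scarpetta, Phys. Rev. D {\bf 76}, 083008 (2007).
\bibitem{Shaikh} R. Shaikh, P. Banerjee, S. Paul and T. Sarkar, arXiv:1905.06932.
\bibitem{string} \emph{Gravitational lensing phenomena of Ellis-Bronnikov-Morris-Thorne wormhole with global monopole and cosmic string}, arXiv:2503.00082.
\bibitem{Kanai} T. Kanai, arXiv:2608.08526.
\bibitem{IP} S. V. Iyer and A. O. Petters, Gen. Relativ. Gravit. {\bf 39}, 1563 (2007).
\bibitem{SS} T. Sasaki and H. Suzuki, arXiv:2009.03713.
\bibitem{PO} R. C. Pantig and A. \"Ovg\"un, arXiv:2612.44157.
\bibitem{JH} J. Jia and K. Huang, arXiv:2011.08084.
\bibitem{Perlick} V. Perlick, Phys. Rev. D {\bf 69}, 064017 (2004).
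\bibitem{Muller} T. M\"uller, Phys. Rev. D {\bf 77}, 044043 (2008).
\bibitem{Boyd} J. P. Boyd, Comput. Phys. Commun. {\bf 196}, 13 (2015).
\bibitem{TA} K. Takizawa and H. Asada, arXiv:2103.10649.
\bibitem{Kaluza} T. Kaluza, Math. Z. {\bf 28}, 161 (1928).
\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927).
\bibitem{Hardy} G. H. Hardy, \emph{Divergent Series} (Clarendon Press, Oxford, 1949).
\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed. (De Gruyter, Berlin, 2012).
\end{thebibliography}

\end{document}
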